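\documentclass[11pt]{article}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{tikz}
\usepackage[letterpaper, margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{definition}[theorem]{Definition}

\newcommand\ceil[1]{\left\lceil #1 \right\rceil}
\newcommand\floor[1]{\left\lfloor #1 \right\rfloor}

\title{The $\frac54$ chromatic bound fails for even-hole-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Huang, Zhou and Chang proved that $\chi(G)\le\ceil{\frac54\omega(G)}$ for every even-hole-free graph $G$ with no induced seven-vertex path, and conjectured that the same bound holds for all even-hole-free graphs. We disprove this conjecture. For every positive integer $\omega$ we construct an even-hole-free graph with clique number $\omega$ and chromatic number at least $\floor{\frac{4\omega+1}{3}}$, so the coefficient $\frac54$ cannot be replaced by any constant below $\frac43$. We also show that there is little room to extend their theorem. The bound fails for even-hole-free graphs of independence number four, and hence for those with no induced nine-vertex path. It fails for graphs in which every hole has length five or seven. Finally, it fails for clique number four, where we give an even-hole-free graph on $35$ vertices that is not $5$-colorable.
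\end{abstract}

\section{Introduction}

A graph is \emph{$H$-free} if none of its induced subgraphs is isomorphic to $H$. We write $\chi(G)$, $\omega(G)$ and $\alpha(G)$ for the chromatic number, the clique number and the independence number of a graph $G$, and $P_t$ and $C_t$ for the path and the cycle with $t$ vertices. A function $f$ is a \emph{$\chi$-bounding function} for a class of graphs if $\chi(G)\le f(\omega(G))$ holds throughout the class. See Scott and Seymour \cite{SS20} for a survey of this subject.

A \emph{hole} is an induced cycle with at least four vertices, and a graph is \emph{even-hole-free} if all its holes have odd length. Chudnovsky and Seymour \cite{CS23} proved that every non-null even-hole-free graph has a vertex whose neighborhood is the union of two cliques. Consequently $2n-1$ is a $\chi$-bounding function for this class. The optimal function is unknown. The standard lower bound comes from replacing the vertices of $C_5$ by cliques of equal size, which gives $\chi=\ceil{\frac54\omega}$. Several subclasses of even-hole-free graphs are known to do no worse than this example.

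\begin{itemize}
    \item[(Diamond)] A \emph{diamond} is $K_4$ minus an edge. Kloks, M\"uller and Vu\v{s}kovi\'c \cite{KMV09} proved that $\chi\le\omega+1$ when there is no induced diamond.
    \item[(Cap)] A \emph{cap} is a hole together with a vertex having exactly two neighbors on it, these being adjacent. Chen, Xu and Xu \cite{CXX} proved that $\chi\le\ceil{\frac54\omega}$ when there is no induced cap. Deng and Zhu \cite{DZ26} and Liu, Sun and Wang \cite{LSW26} found the optimal bounds when short odd holes are excluded as well.
    \item[(Holes)] Wang and Wu \cite{WW25} proved that $\chi\le\ceil{\frac{\ell}{\ell-1}\omega}$ when all holes have the same odd length $\ell\ge7$, and conjectured this for $\ell=5$.
    \item[($P_6$)] Karthick and Maffray \cite{KM19} proved that $\chi\le\ceil{\frac54\omega}$ when there is no induced $P_6$.
\end{itemize}

The survey of Vu\v{s}kovi\'c \cite{Vus10} gives further background. Our starting point is the following extension of the last result, together with the conjecture that accompanies it. The conjecture is also recorded in \cite{LSW26}.

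\begin{theorem}[Huang, Zhou and Chang \cite{HZC26}]\label{thm:HZC}
    If $G$ is even-hole-free and $P_7$-free, then $\chi(G)\le\ceil{\frac54\omega(G)}$.
\end{theorem}

\begin{conjecture}[Huang, Zhou and Chang \cite{HZC26}]\label{conj:HZC}
    If $G$ is even-hole-free, then $\chi(G)\le\ceil{\frac54\omega(G)}$.
\end{conjecture}

Our main result shows that Conjecture \ref{conj:HZC} is false, by a margin that is linear in the clique number.

\begin{theorem}\label{thm:main}
    For every positive integer $\omega$ there is an even-hole-free graph $G$ with $\omega(G)=\omega$ and
    \[\chi(G)\ge\floor{\frac{4\omega+1}{3}}.\]
\end{theorem}

It is then natural to ask how far Theorem \ref{thm:HZC} can be extended. For a positive integer $k$, let
\[\rho_k=\frac43-\frac{2}{9k}\left(1-\left(-\frac12\right)^{k}\right).\]
Thus $\rho_1=1$, $\rho_2=\rho_3=\frac54$, $\rho_4=\frac{41}{32}$, and $\rho_k$ tends to $\frac43$.

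\begin{theorem}\label{thm:alpha}
    For every positive integer $k$ and every positive multiple $\omega$ of $2^{k-1}$, there is an even-hole-free, $P_{2k+1}$-free graph $G$ with $\alpha(G)\le k$, $\omega(G)=\omega$ and $\chi(G)\ge\rho_k\omega$. In particular, Theorem \ref{thm:HZC} becomes false if $P_7$ is replaced by $P_9$.
\end{theorem}

Every hole of a graph as in Theorem \ref{thm:HZC} has length five or seven. This property alone does not give the bound.

\begin{theorem}\label{thm:short}
    For every positive integer $m$ there is a graph $G$ in which every hole has length five or seven, such that $\omega(G)=12m$ and $\chi(G)\ge\frac{91}{6}m>\ceil{\frac54\omega(G)}$.
\end{theorem}

Lastly, the conjecture fails for a very small clique number.

\begin{theorem}\label{thm:four}
    There is an even-hole-free graph $G$ on $35$ vertices with $\omega(G)=4$ and $\chi(G)\ge6$.
\end{theorem}

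\noindent{\bf Remark.} Graphs with $\alpha\le3$ are $P_7$-free, so Theorem \ref{thm:HZC} applies to them. Hence Theorem \ref{thm:alpha} shows that the least independence number of a counterexample to Conjecture \ref{conj:HZC} is exactly four. The two theorems also decide whether the bound holds for even-hole-free $P_t$-free graphs for every $t$ except $t=8$. We have
\[\floor{\frac{4\omega+1}{3}}\ge\frac{4\omega-1}{3}>\frac{5\omega+3}{4}\ge\ceil{\frac54\omega}\qquad\text{for }\omega\ge14.\]
Checking the smaller values directly, we see from Theorems \ref{thm:main} and \ref{thm:four} that the conjecture fails for $\omega\in\{4,8,11,12\}$ and for every $\omega\ge14$. We do not improve the general upper bound $2\omega-1$.

\medskip
\noindent{\bf Proof sketch.} The graphs in Theorems \ref{thm:main} and \ref{thm:alpha} are obtained from a chain of $k$ diamonds by replacing vertices with cliques. Each diamond has clique number three, but it has four vertices. We attach each diamond to the previous one so that its two non-adjacent vertices together dominate that previous diamond. A stable set that takes two vertices from one diamond must then skip another, so on average it takes at most one vertex per diamond. The inequality $\chi\ge|V|/\alpha$ now gives the ratio $\frac43$ in the limit. The attachments are chosen so that moving one step along the chain changes the length of an induced path by exactly two, and this excludes even holes.

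The graphs in Theorems \ref{thm:short} and \ref{thm:four} work differently. Several copies of a small graph share a clique, and each copy forces a color of that clique to reappear on a prescribed set of vertices. The prescribed sets together form a clique, and the shared clique has too few colors to serve them all.

\medskip
\noindent{\bf Technical highlights.} The way consecutive diamonds are joined is the classical composition of Haj\'os \cite{Hajos61} and Ore \cite{Ore67}, called DHGO-composition by Kostochka and Yancey \cite{KY18}. One deletes an edge from one graph, splits a vertex of another, and identifies the two new vertices with the ends of the deleted edge. Apart from its two ends, our chain is an iterated composition of copies of $K_5$. What we add is that the splitting can be arranged to create neither a $K_4$ nor an even hole, and that the two ends can be discarded at a bounded cost in the number of vertices. Short chains have appeared before. The graphs that we obtain for $k=2$ are blowups of $C_5$. Those for $k=3$ are blowups of the subgraph induced by $v_1,\ldots,v_7,v_{11},v_{12}$ in the graph $M$ of \cite[Section 3]{HZC26}, which comes from a structure theorem of Penev. The ratio first exceeds $\frac54$ at $k=4$.

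\medskip
\noindent{\bf Paper organization.} Section \ref{sec:pre} contains notation and two elementary lemmas. Theorems \ref{thm:main} and \ref{thm:alpha} are proved in Section \ref{sec:chain}, Theorem \ref{thm:short} in Section \ref{sec:short}, and Theorem \ref{thm:four} in Section \ref{sec:four}. None of these proofs uses an outside result. Section \ref{sec:conclude} discusses what remains open.

\section{Preliminaries}\label{sec:pre}

Graphs are finite and simple, and $[n]=\{1,\ldots,n\}$. The set of neighbors of a vertex $x$ is $N(x)$, and $N[x]=N(x)\cup\{x\}$. A set $A$ is \emph{complete} to a disjoint set $B$ if every possible edge between them is present. The \emph{length} of a path or cycle is its number of edges, and the \emph{interior} of a path consists of its vertices other than the ends. Since color classes are stable sets, every non-null graph $G$ satisfies
\begin{equation}\label{eq:ratio}
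    \chi(G)\ge\frac{|V(G)|}{\alpha(G)}.
\end{equation}

Let $F$ be a graph, and let $w$ assign a non-negative integer to each of its vertices. The \emph{blowup} $F[w]$ is the graph whose vertex set is the disjoint union of cliques $B(v)$, $v\in V(F)$, with $|B(v)|=w(v)$. Here $B(u)$ is complete to $B(v)$ when $uv\in E(F)$, and there are no other edges between different cliques. We call $B(v)$ the \emph{bag} of $v$. Bags may be empty. The \emph{weight} of a set $S\subseteq V(F)$ is $\sum_{v\in S}w(v)$.

\begin{lemma}\label{lem:blowup}
    Let $G=F[w]$. Then $\omega(G)$ is the largest weight of a clique of $F$. Moreover, if $G$ has a hole of length $\ell$, then so does $F$.
\end{lemma}

\begin{proof}
    A set of vertices of $G$ is a clique if and only if the bags it meets correspond to a clique of $F$. This gives the first statement. Two vertices in the same bag have the same closed neighborhood, whereas distinct vertices of a hole have distinct closed neighborhoods within that hole. So a hole of $G$ meets each bag at most once, and the bags it meets correspond to a hole of $F$ of the same length.
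\end{proof}

For a vertex $x$ of a graph $G$, an \emph{$x$-path} is an induced path whose ends are distinct non-adjacent neighbors of $x$ and whose interior is disjoint from $N[x]$.

\begin{lemma}\label{lem:xpath}
    If $H$ is a hole of $G$ containing $x$, then $H-x$ is an $x$-path, and its length is two less than that of $H$. The interior of an $x$-path is non-empty and lies in one component of $G-N[x]$.
\end{lemma}

\begin{proof}
    The two neighbors of $x$ on $H$ are non-adjacent, and $x$ has no other neighbor on $H$. The interior of a path with distinct non-adjacent ends is non-empty and connected.
\end{proof}

\section{Chains of diamonds}\label{sec:chain}

In this section, we prove Theorems \ref{thm:main} and \ref{thm:alpha}.

\begin{definition}[The chain $F_k$]
{\em For a positive integer $k$, the graph $F_k$ has vertex set $L_1\cup\cdots\cup L_k$, where $L_i=\{u_i,v_i,p_i,q_i\}$, and exactly the following edges (see Figure \ref{fig:chain}).
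\begin{itemize}
    \item For $i\in[k]$, every two vertices of $L_i$ are adjacent, except $u_i$ and $v_i$.
    \item For $2\le i\le k$, the vertex $u_i$ is adjacent to $u_{i-1}$ and $p_{i-1}$, and the vertex $v_i$ is adjacent to $v_{i-1}$ and $q_{i-1}$.
\end{itemize}}
\end{definition}

\begin{figure}[htbp]
    \centering
    \begin{tikzpicture}[scale=0.95, vx/.style={circle, draw, fill=white, inner sep=1pt, minimum size=17pt, font=\small}]
        \foreach \i in {1,2,3,4} {
            \node[vx] (u\i) at (3.2*\i,1.7) {$u_{\i}$};
            \node[vx] (v\i) at (3.2*\i,-1.7) {$v_{\i}$};
            \node[vx] (p\i) at (3.2*\i+1.5,0.6) {$p_{\i}$};
            \node[vx] (q\i) at (3.2*\i+1.5,-0.6) {$q_{\i}$};
            \draw[thick] (u\i)--(p\i) (u\i)--(q\i) (v\i)--(p\i) (v\i)--(q\i) (p\i)--(q\i);
        }
        \foreach \i/\j in {1/2,2/3,3/4} {
            \draw[thick] (u\j)--(u\i) (u\j)--(p\i) (v\j)--(v\i) (v\j)--(q\i);
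        }
    \end{tikzpicture}
    \caption{The graph $F_4$.}
    \label{fig:chain}
\end{figure}

We write $L_{<i}=L_1\cup\cdots\cup L_{i-1}$, so that $L_{<1}=\emptyset$. Note that $p_i$ and $q_i$ have no neighbors in $L_{<i}$. Exchanging $u_i$ with $v_i$ and $p_i$ with $q_i$, for all $i$ at once, is an automorphism of $F_k$.

\subsection{Holes}

\begin{lemma}\label{lem:odd}
    For $i\in[k]$, every induced path of $F_k$ from $u_i$ to $v_i$ with interior in $L_{<i}$ has odd length.
\end{lemma}

\begin{proof}
    We use induction on $i$. For $i=1$ there is no such path, since $u_1$ and $v_1$ are non-adjacent. Let $i\ge2$, and let $P$ be such a path. Let $s$ be the neighbor of $u_i$ on $P$, and let $t$ be the neighbor of $v_i$ on $P$. Then $s\in\{u_{i-1},p_{i-1}\}$ and $t\in\{v_{i-1},q_{i-1}\}$, and in particular $s\ne t$. If $s$ and $t$ are adjacent, then $P$ is $u_i-s-t-v_i$, because $P$ is induced. So $P$ has length three.

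    Otherwise $s=u_{i-1}$ and $t=v_{i-1}$, as this is the only non-adjacent pair in $L_{i-1}$. Since $P$ is induced, $u_i$ and $v_i$ have no further neighbors on $P$. Hence neither $p_{i-1}$ nor $q_{i-1}$ lies on $P$. It follows that $P-\{u_i,v_i\}$ is an induced path from $u_{i-1}$ to $v_{i-1}$ with interior in $L_{<i-1}$. Its length is odd by induction, and $P$ is longer by two.
\end{proof}

\begin{lemma}\label{lem:ehf}
    $F_k$ is even-hole-free.
\end{lemma}

\begin{proof}
    Let $H$ be a hole of $F_k$, and let $i$ be the largest index such that $H$ meets $L_i$. Suppose that $H$ contains neither $p_i$ nor $q_i$. By symmetry, we may assume that it contains $u_i$. Both neighbors of $u_i$ on $H$ then lie in $L_{<i}$, so they are $u_{i-1}$ and $p_{i-1}$. These two vertices are adjacent, a contradiction.

    So by symmetry we may assume that $p_i\in V(H)$. The two neighbors of $p_i$ on $H$ are non-adjacent and belong to $\{u_i,v_i,q_i\}$. Hence they are $u_i$ and $v_i$, and $q_i\notin V(H)$. Now $H-p_i$ is an induced path from $u_i$ to $v_i$ with interior in $L_{<i}$. By Lemma \ref{lem:odd} its length is odd, and therefore so is the length of $H$.
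\end{proof}

\subsection{Cliques and stable sets}

\begin{lemma}\label{lem:cliques}
    Every clique of $F_k$ is contained in one of the triangles
    \[\{u_i,p_i,q_i\},\ \{v_i,p_i,q_i\}\quad(i\in[k]),\qquad\{u_i,u_{i-1},p_{i-1}\},\ \{v_i,v_{i-1},q_{i-1}\}\quad(2\le i\le k).\]
\end{lemma}

\begin{proof}
    Let $K$ be a non-empty clique, and let $i$ be the largest index such that $K$ meets $L_i$. If $K\subseteq L_i$, then $K$ omits $u_i$ or $v_i$, and so it lies in one of the first two triangles. Otherwise $K$ meets $L_{<i}$, and so it contains neither $p_i$ nor $q_i$. Then $K\cap L_i$ is $\{u_i\}$ or $\{v_i\}$, and $K$ lies in one of the last two triangles.
\end{proof}

\begin{lemma}\label{lem:stable}
    Every stable set $S$ of $F_k-\{u_1,v_1\}$ has at most $k$ vertices.
\end{lemma}

\begin{proof}
    We have $|S\cap L_i|\le2$ for every $i$. Suppose that $|S\cap L_i|=2$. Then $S\cap L_i=\{u_i,v_i\}$, and so $i\ge2$. Every vertex of $L_{i-1}$ is adjacent to $u_i$ or to $v_i$, so $S\cap L_{i-1}=\emptyset$. Thus $i\mapsto i-1$ is an injection from the indices $i$ with $|S\cap L_i|=2$ to the indices $j$ with $|S\cap L_j|=0$. Hence $|S|\le k$.
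\end{proof}

\subsection{Choosing the bags}

Both theorems follow from the next proposition.

\begin{proposition}\label{prop:chain}
    Let $\omega$ and $k$ be positive integers, and let $b_1,\ldots,b_k\in\{0,1,\ldots,\omega\}$ satisfy
    \begin{equation}\label{eq:admissible}
        b_1=0\qquad\text{and}\qquad b_{i-1}+2b_i\le\omega\quad\text{for }2\le i\le k.
    \end{equation}
    Then there is an even-hole-free graph $G$ with $\omega(G)=\omega$, $\alpha(G)\le k$ and $|V(G)|=k\omega+\sum_{i=1}^kb_i$. In particular,
    \[\chi(G)\ge\omega+\frac1k\sum_{i=1}^kb_i.\]
\end{proposition}

\begin{proof}
    Let $G=F_k[w]$, where
    \[w(u_i)=w(v_i)=b_i,\qquad w(p_i)=\floor{\frac{\omega-b_i}{2}},\qquad w(q_i)=\ceil{\frac{\omega-b_i}{2}}.\]
    By Lemmas \ref{lem:blowup} and \ref{lem:ehf}, $G$ is even-hole-free. The set $L_i$ has weight $\omega+b_i$, which gives the number of vertices.

    The triangles $\{u_i,p_i,q_i\}$ and $\{v_i,p_i,q_i\}$ have weight exactly $\omega$. Let $2\le i\le k$. Since $b_i$ is an integer, \eqref{eq:admissible} gives $b_i\le\floor{\frac{\omega-b_{i-1}}{2}}$. So each of the triangles $\{u_i,u_{i-1},p_{i-1}\}$ and $\{v_i,v_{i-1},q_{i-1}\}$ has weight at most
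    \[\floor{\frac{\omega-b_{i-1}}{2}}+b_{i-1}+\ceil{\frac{\omega-b_{i-1}}{2}}=\omega.\]
    By Lemmas \ref{lem:blowup} and \ref{lem:cliques}, $\omega(G)=\omega$.

    A stable set of $G$ meets each bag at most once, and the bags of $u_1$ and $v_1$ are empty. Hence $\alpha(G)\le k$ by Lemma \ref{lem:stable}. The last statement follows from \eqref{eq:ratio}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
    Let $m=\floor{\omega/3}$.

    \medskip
    \noindent{\bf Case 1:} $\omega\in\{3m,3m+1\}$.

    Take $k=m+1$, $b_1=0$, and $b_i=m$ for $2\le i\le k$. Then $b_{i-1}+2b_i\le3m\le\omega$. The graph $G$ given by Proposition \ref{prop:chain} satisfies
    \[\chi(G)\ge\omega+\frac{m^2}{m+1}>\omega+m-1.\]
    So $\chi(G)\ge\omega+m=\floor{\frac{4\omega+1}{3}}$.

    \medskip
    \noindent{\bf Case 2:} $\omega=3m+2$.

    Take $k=2m+2$ and $b_1=0$. Let $b_i=m+1$ for even $i$, and let $b_i=m$ for odd $i\ge3$. Then $b_{i-1}+2b_i\le3m+2$ for even $i$, and $b_{i-1}+2b_i=3m+1$ for odd $i\ge3$. Moreover, $\sum_ib_i=(m+1)^2+m^2=km+1$. The graph $G$ given by Proposition \ref{prop:chain} satisfies $\chi(G)\ge\omega+m+\frac1k$. So $\chi(G)\ge\omega+m+1=\floor{\frac{4\omega+1}{3}}$.
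\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:alpha}]
    For $i\in[k]$, let
    \[b_i=\frac{\omega}{3}\left(1-\left(-\frac12\right)^{i-1}\right)=\frac{\omega}{2^{i-1}}\cdot\frac{2^{i-1}-(-1)^{i-1}}{3}.\]
    Both factors on the right are integers, and $0\le b_i\le\frac\omega2$. Also $b_1=0$, and $b_{i-1}+2b_i=\omega$ for $2\le i\le k$. Summing the geometric series gives
    \[\frac1k\sum_{i=1}^kb_i=\frac\omega3-\frac{2\omega}{9k}\left(1-\left(-\frac12\right)^k\right)=(\rho_k-1)\omega.\]
    So Proposition \ref{prop:chain} gives an even-hole-free graph $G$ with $\omega(G)=\omega$, $\alpha(G)\le k$ and $\chi(G)\ge\rho_k\omega$. It is $P_{2k+1}$-free, because $P_{2k+1}$ has a stable set of size $k+1$. When $k=4$, the number $\omega$ is a multiple of $8$, and so $\chi(G)\ge\frac{41}{32}\omega>\frac54\omega=\ceil{\frac54\omega}$.
\end{proof}

\noindent{\bf Remark.} For $k=4$ and $\omega=8$, the bag sizes are as follows.
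\[\begin{array}{c|cccc}
    i & 1 & 2 & 3 & 4\\ \hline
    w(u_i)=w(v_i) & 0 & 4 & 2 & 3\\
    w(p_i) & 4 & 2 & 3 & 2\\
    w(q_i) & 4 & 2 & 3 & 3
\end{array}\]
This graph has $41$ vertices, clique number $8$, and no stable set of size $5$. It therefore needs at least $11$ colors, while Conjecture \ref{conj:HZC} allows $10$.

\section{Holes of length five and seven}\label{sec:short}

In this section, we prove Theorem \ref{thm:short}. Let $J$ be the graph with vertices $x,y,c$ and $a_i,z_i,d_i,e_i$ for $i\in[3]$, in which two vertices are adjacent if and only if they lie together in one of the sets
\begin{equation}\label{eq:J}
    \{x,y,c\},\quad\{x,z_1,z_2,z_3\},\quad\{x,y,a_i\},\quad\{x,a_i,z_i\},\quad\{a_i,z_i,d_i\},\quad\{d_i,e_i\},\quad\{e_i,c\}.
\end{equation}
These sets are the maximal cliques of $J$. Indeed, the cliques containing $e_i$, $d_i$, $c$ or $a_i$ can be read off from
\[N(e_i)=\{d_i,c\},\quad N(d_i)=\{a_i,z_i,e_i\},\quad N(c)=\{x,y,e_1,e_2,e_3\},\quad N(a_i)=\{x,y,z_i,d_i\},\]
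and any other clique lies in $\{x,y\}$ or in $\{x,z_1,z_2,z_3\}$.

\begin{lemma}\label{lem:Jholes}
    Every hole of $J$ has length five or seven.
\end{lemma}

\begin{proof}
    Let $H$ be a hole of $J$, and let $R=\{z_i,d_i,e_i:i\in[3]\}$. The set $R$ induces the triangle $z_1z_2z_3$ with three pendant paths $z_i-d_i-e_i$. We use Lemma \ref{lem:xpath} in the first two cases.

    \medskip
    \noindent{\bf Case 1:} $x\in V(H)$.

    The components of $J-N[x]$ are the three edges $d_ie_i$. The neighbors of $d_i$ in $N(x)$ are $a_i$ and $z_i$, which are adjacent. The only neighbor of $e_i$ in $N(x)$ is $c$. So the interior of the $x$-path $H-x$ is not a single vertex. Hence it is some $\{d_i,e_i\}$, and $H$ has length five.

    \medskip
    \noindent{\bf Case 2:} $x\notin V(H)$ and $y\in V(H)$.

    The $y$-path $H-y$ has its ends in $\{c,a_1,a_2,a_3\}$ and its interior in $R$. So one of its ends is some $a_i$. The neighbors of $a_i$ in $R$ are $d_i$ and $z_i$, and the path contains exactly one of them. If it contains $d_i$, then it is $a_i-d_i-e_i-c$. Otherwise it begins with $a_i-z_i-z_j$ for some $j\ne i$, and it avoids the third vertex of the triangle. It is then $a_i-z_i-z_j-a_j$ or $a_i-z_i-z_j-d_j-e_j-c$. Thus $H$ has length five or seven.

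    \medskip
    \noindent{\bf Case 3:} $x,y\notin V(H)$.

    In $J-\{x,y\}$ the neighborhood of $a_i$ is a clique, so $a_i\notin V(H)$. Since $R$ contains no hole, $c\in V(H)$. Then $H-c$ is an induced path in $R$ from some $e_i$ to some $e_j$ with $j\ne i$. The only such path is $e_i-d_i-z_i-z_j-d_j-e_j$, so $H$ has length seven.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:short}]
    Let $G=J[w]$, where
    \[w(x)=w(c)=w(a_i)=w(d_i)=5m,\qquad w(y)=w(z_i)=2m,\qquad w(e_i)=7m.\]
    The clique $\{x,z_1,z_2,z_3\}$ has weight $11m$, and all other cliques in \eqref{eq:J} have weight $12m$. By Lemmas \ref{lem:blowup} and \ref{lem:Jholes}, $\omega(G)=12m$ and every hole of $G$ has length five or seven.

    Fix a proper $t$-coloring of $G$. For $i\in[3]$, let $n_i$ be the number of colors that appear on both $B(y)$ and $B(z_i)$. Consider the five cliques
    \[B(x)\cup B(y),\qquad B(c),\qquad B(e_i),\qquad B(d_i),\qquad B(a_i)\cup B(z_i)\]
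    in this cyclic order, and let $W_i$ be their union. Then $|W_i|=31m$. Consecutive cliques are complete to each other, except that there are no edges between $B(y)$ and $B(z_i)$. In particular, $W_i$ is the union of three cliques, so each color appears at most three times on $W_i$. A color that appears three times must appear on two consecutive members of the five cliques, and hence on both $B(y)$ and $B(z_i)$. Therefore
    \[31m\le2t+n_i.\]
    The set $B(z_1)\cup B(z_2)\cup B(z_3)$ is a clique, so no color is counted by two of $n_1,n_2,n_3$. Hence $n_1+n_2+n_3\le|B(y)|=2m$. Summing over $i$ gives $93m\le6t+2m$. So $t\ge\frac{91}{6}m>15m=\ceil{\frac54\omega(G)}$.
\end{proof}

\section{Clique number four}\label{sec:four}

In this section, we prove Theorem \ref{thm:four}. Let $Q$ be the graph with vertices $x,y$ and $a_i,z_i,d_i,e_i,c_i$ for $i\in[4]$, in which two vertices are adjacent if and only if they lie together in one of the sets
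\begin{equation}\label{eq:Q}
    \{d_1,d_2,d_3,d_4\},\quad\{x,y,a_i\},\quad\{x,a_i,z_i\},\quad\{a_i,z_i,d_i\},\quad\{z_i,e_i\},\quad\{e_i,c_i\},\quad\{c_i,y\}.
\end{equation}
These sets are the maximal cliques of $Q$. Indeed, neither $c_i$ nor $e_i$ is in a triangle, $N(a_i)$ induces the path $y-x-z_i-d_i$, and every triangle that avoids all the vertices $a_i$ lies in $\{d_1,d_2,d_3,d_4\}$.

\begin{lemma}\label{lem:Qholes}
    $Q$ is even-hole-free.
\end{lemma}

\begin{proof}
    Let $H$ be a hole of $Q$. For $i\in[4]$, let $T_i=\{a_i,z_i,d_i,e_i,c_i\}$. The only edges between different sets $T_i$ are those of the clique $D=\{d_1,d_2,d_3,d_4\}$. Each $T_i$ induces a triangle with a pendant path. So $Q-\{x,y\}$ has no hole, and $H$ contains $x$ or $y$.

    \medskip
    \noindent{\bf Case 1:} $x\in V(H)$.

    The components of $Q-N[x]$ are $D$ and the four edges $e_ic_i$. All of them are cliques, so the interior of the $x$-path $H-x$ has at most two vertices. The neighbors in $N(x)$ of $d_i$, $e_i$ and $c_i$ form the cliques $\{a_i,z_i\}$, $\{z_i\}$ and $\{y\}$, respectively. So the interior is not a single vertex, and $H$ has length five.

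    \medskip
    \noindent{\bf Case 2:} $x\notin V(H)$ and $y\in V(H)$.

    The $y$-path $P=H-y$ has its ends in $\{a_i,c_i:i\in[4]\}$, and its interior avoids this set. If both ends lie in the same $T_i$, then $P$ is $c_i-e_i-z_i-a_i$, which has length three. So let the ends lie in $T_i$ and $T_j$ with $i\ne j$. Then $P$ contains $d_i$ and $d_j$. Being induced, it contains the edge $d_id_j$ and no other vertex of $D$. The part of $P$ in $T_i$ is therefore $a_i-d_i$ or $c_i-e_i-z_i-d_i$, and both have odd length. The same holds for the part in $T_j$. These two parts and the edge $d_id_j$ make up $P$, so $P$ has odd length. By Lemma \ref{lem:xpath}, $H$ has odd length.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:four}]
    Let $G=Q[w]$, where
    \[w(x)=w(a_i)=w(d_i)=1,\qquad w(y)=w(z_i)=w(e_i)=w(c_i)=2.\]
    Then $G$ has $3+4\cdot8=35$ vertices, and every clique in \eqref{eq:Q} has weight four. By Lemmas \ref{lem:blowup} and \ref{lem:Qholes}, $G$ is even-hole-free and $\omega(G)=4$. We identify each bag of size one with the corresponding vertex of $Q$.

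    Suppose that $G$ has a proper $5$-coloring. The clique $\{x\}\cup B(y)$ receives three colors, and $d_1,d_2,d_3,d_4$ receive four. So some $d_i$ has a color that does not appear on $\{x\}\cup B(y)$. Since $a_i$ is complete to $\{x,d_i\}\cup B(y)$, the five vertices of $\{x,a_i,d_i\}\cup B(y)$ receive five different colors. Now $B(z_i)$ is complete to $\{x,a_i,d_i\}$, so it receives exactly the two colors of $B(y)$. These two colors appear neither on $B(e_i)$, which is complete to $B(z_i)$, nor on $B(c_i)$, which is complete to $B(y)$. This leaves three colors for the clique $B(e_i)\cup B(c_i)$ of size four, a contradiction.
\end{proof}

\section{Concluding Remarks}\label{sec:conclude}

Let $f(n)$ be the largest chromatic number of an even-hole-free graph with clique number $n$. By Theorem \ref{thm:main} and \cite{CS23},
\[\floor{\frac{4n+1}{3}}\le f(n)\le2n-1,\]
and $f(4)\ge6$ by Theorem \ref{thm:four}. We have not determined the asymptotic value of $f(n)/n$. Proposition \ref{prop:chain} cannot give a ratio above $\frac43$, since \eqref{eq:admissible} implies
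\[3\sum_{i=1}^kb_i=b_k+\sum_{i=2}^k(b_{i-1}+2b_i)\le k\omega.\]
This suggests the following replacement for Conjecture \ref{conj:HZC}.

\begin{problem}\label{prob:43}
    Does every even-hole-free graph $G$ satisfy $\chi(G)\le\ceil{\frac43\omega(G)}$?
\end{problem}

By our results, this bound would be exact for clique number four, and for every clique number congruent to $0$ or $2$ modulo $3$. The first undecided case asks whether $K_4$-free even-hole-free graphs are $4$-colorable. There would be no slack in that case, even for fractional colorings. Indeed, Proposition \ref{prop:chain} with $\omega=3$ and $b_2=\cdots=b_k=1$ gives such a graph with $4k-1$ vertices and independence number at most $k$.

For excluded paths, one case lies between Theorems \ref{thm:HZC} and \ref{thm:alpha}.

\begin{problem}
    Does every even-hole-free $P_8$-free graph $G$ satisfy $\chi(G)\le\ceil{\frac54\omega(G)}$?
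\end{problem}

Finally, all our counterexamples contain a hole of length seven. They do not affect the conjecture of Wang and Wu \cite{WW25} that the bound $\ceil{\frac54\omega}$ holds when every hole has length five. Theorem \ref{thm:short} shows that this conjecture cannot be extended to allow holes of length seven as well.

\end{document}
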